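\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}
\newtheorem*{primeagain}{Theorem \ref{thm:prime}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\res}{{\upharpoonright}}

\renewcommand\labelenumi{(\arabic{enumi})}

\begin{document}

\title{Group Trees and Degrees of Categoricity\\ Above Limit Ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Csima, Deveau, Harrison-Trainor, and Mahmoud proved that if $\alpha$ is a computable limit ordinal, then every degree c.e.\ in and above $\mathbf{0}^{(\alpha)}$ is a strong degree of categoricity. We give a short, self-contained proof. The structure is the group tree, in the sense of Makkai and Morozov, of a tree of guesses at running times. The proof uses no back-and-forth trees and no priority argument. When $\alpha=\omega$, adding two relations makes the structure a prime model, which recovers their second theorem as well.
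\end{abstract}

\section{Introduction}

Consider an affine space, presented with a function symbol for each translation. To find an isomorphism between two copies takes no effort: match any point of the first with any point of the second, and let the translations do the rest. Now stack infinitely many such spaces, with an affine map from each to the one below it. An isomorphism is still given by a choice of one point in each space, but the choices have to agree with the maps, and a point which looks acceptable may turn out to be a dead end. We will arrange that the problem of avoiding dead ends has a prescribed Turing degree, in the following sense.

\begin{definition}[Fokina, Kalimullin, and Miller \cite{FKM}]
A computable structure $\mc{M}$ is \emph{$\mathbf{d}$-computably categorical} if $\mathbf{d}$ computes an isomorphism from $\mc{M}$ to each of its computable copies. If in addition there is a computable copy $\mc{N}$ such that every isomorphism from $\mc{M}$ to $\mc{N}$ computes $\mathbf{d}$, then $\mc{M}$ has \emph{strong degree of categoricity} $\mathbf{d}$.
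\end{definition}

\noindent In that case $\mathbf{d}$ is the least degree in which $\mc{M}$ is computably categorical, that is, its \emph{degree of categoricity}. As usual, languages are computable and may be infinite.

The first examples, from \cite{FKM}, were $\mathbf{0}^{(\omega)}$ and the degrees d.c.e.\ in and above some $\mathbf{0}^{(n)}$. Csima, Franklin, and Shore \cite{CFS} added every $\mathbf{0}^{(\alpha)}$, and the degrees d.c.e.\ in and above $\mathbf{0}^{(\alpha)}$ when $\alpha$ is a successor. Our subject is the next step, which was taken by Csima, Deveau, Harrison-Trainor, and Mahmoud.

\begin{theorem}[\cite{CDHM}]\label{thm:main}
If $\alpha$ is a computable limit ordinal and $\mathbf{d}$ is c.e.\ in and above $\mathbf{0}^{(\alpha)}$, then some computable structure has strong degree of categoricity $\mathbf{d}$.
\end{theorem}

We know of two earlier proofs. The original one is built from the back-and-forth trees of Hirschfeldt and White \cite{HW}. It imports from \cite{HW} and \cite{CFS} that these trees code $\Sigma^0_\beta$ sets, that they can be told apart at level $\beta$, and that they are uniformly $\mathbf{0}^{(\beta)}$-categorical. It also attaches a second structure, from \cite{CFS}, to code $\mathbf{0}^{(\alpha)}$ itself. Later, Csima and Rossegger \cite{CR} proved a stronger theorem, which realizes every degree between $\mathbf{0}^{(\alpha)}$ and $\mathbf{0}^{(\alpha+1)}$, for $\alpha>2$, by a rigid structure. Their proof modifies an infinite injury construction of Turetsky \cite{Turetsky}.

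The proof given here needs none of this machinery, though it does not reach the stronger theorem of \cite{CR}. We write down a single structure explicitly, and a short transfinite induction identifies its dead ends. The only background is effective transfinite recursion and the basic properties of the sets $\emptyset^{(\beta)}$.

Several ingredients are borrowed. The passage from a tree to a stack of affine spaces, called a group tree, is due to Makkai \cite{Makkai}; Morozov \cite{Morozov} used it to code paths into automorphisms. The sets $R_\gamma$ below come from the analysis of ranks in group trees by Knight and Millar \cite[Section 3]{KM}, who also make use of bounds on the ranks at each height. Moving a constant to obtain the second copy is a device used in \cite{Turetsky} and \cite{CR}. That $\mathbf{0}^{(\alpha)}$ is the degree of the unique path through a computable tree is folklore (see \cite[Section II.4]{Sacks}). Finally, coding a relatively c.e.\ set by arbitrary upper bounds on its settling times is the central idea of \cite{CDHM}, where it is expressed using the self-moduli of Groszek and Slaman. What we add is a tree for which $\mathbf{d}$ computes, at each height, a bound on the ranks of the dead ends. With such a bound, the group tree is already $\mathbf{d}$-computably categorical.

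The second theorem of \cite{CDHM} addresses a question of Bazhenov and Marchuk \cite{BM} on the degrees of categoricity of prime models. It follows from the same construction.

\begin{theorem}[\cite{CDHM}]\label{thm:prime}
If $\mathbf{d}$ is c.e.\ in and above $\mathbf{0}^{(\omega)}$, then some computable prime model has strong degree of categoricity $\mathbf{d}$.
\end{theorem}

\section{Group Trees}

Fix a computable limit ordinal $\alpha$ and a notation for it. We identify each ordinal $\beta\leq\alpha$ with its notation on the path in Kleene's $\mc{O}$ determined by this choice. Recall that $\emptyset^{(\beta+1)}$ is the jump of $\emptyset^{(\beta)}$, that at a limit we take the effective join, and that $\emptyset^{(\beta)}\leq_T\emptyset^{(\gamma)}$ uniformly for $\beta\leq\gamma\leq\alpha$; see \cite{AK}.

The following is a minor variant of the construction in \cite{Makkai,Morozov}.

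\begin{definition}
Let $T\subseteq\omega^{<\omega}$ be a nonempty computable tree. Let $G_n$ be the vector space over $\mathbb{F}_2$ whose basis is the set of strings of length $n$ in $T$. We regard its elements as finite sets of strings, except that the zero vectors $0_n\in G_n$ are kept distinct. The \emph{group tree} $\mc{G}(T)$ is the computable structure with universe $\bigcup_n G_n$ and
\begin{itemize}
\item a unary relation for each $G_n$;
\item a unary function $p$, which is the identity on $G_0$, and which on $G_{n+1}$ is the linear map into $G_n$ sending each string $\sigma$ to $\sigma\res n$;
\item for each $\sigma\in T$, a unary function $s_\sigma$, which is $x\mapsto x+\sigma$ on $G_{|\sigma|}$ and the identity elsewhere.
\end{itemize}
\end{definition}

\noindent Neither addition nor the zero vectors are part of the language.

The elements of $G_n$ have \emph{height} $n$. We write $y\preceq z$, and say that $z$ is \emph{above} $y$, if $y=p^k(z)$ for some $k\geq 0$. A \emph{thread} is a sequence $(b_n)_{n\in\omega}$ such that $b_n$ has height $n$ and $p(b_{n+1})=b_n$. These notions make sense in any copy of $\mc{G}(T)$, and in a computable copy, height and $\preceq$ are computable. In $\mc{G}(T)$ itself, the definition of $p$ gives:
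\begin{equation}\label{eq:extend}
\text{if $x\preceq z$, then every string in $x$ has an extension in $z$.}
\end{equation}

To build an isomorphism, it is enough to find a thread.

\begin{lemma}\label{lem:thread}
Let $(b_n)$ be a thread in a copy $\mc{B}$ of $\mc{G}(T)$. There is an isomorphism $\mc{G}(T)\to\mc{B}$ which takes each $0_n$ to $b_n$. If $\mc{B}$ is computable, this isomorphism is computable from the thread.
\end{lemma}
\begin{proof}
Send $\{\sigma_1,\ldots,\sigma_k\}\in G_n$ to $s^{\mc{B}}_{\sigma_1}\cdots s^{\mc{B}}_{\sigma_k}(b_n)$. This is effective. To check that it is an isomorphism we may assume that $\mc{B}=\mc{G}(T)$, and then the map is $x\mapsto b_n+x$ on $G_n$. It permutes each $G_n$ and commutes with each $s_\sigma$. It commutes with $p$ because $p(b_{n+1}+x)=b_n+p(x)$ for $x\in G_{n+1}$.
\end{proof}

We approximate the property of lying on a thread as follows.

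\begin{definition}
In any copy of $\mc{G}(T)$, define sets $R_\gamma$, for $\gamma<\alpha$, by recursion: $y\in R_\gamma$ if, for every $\delta<\gamma$, there are elements of $R_\delta$ above $y$ of arbitrarily large height.
\end{definition}

\noindent Thus $R_0$ is the whole structure, and isomorphisms preserve each $R_\gamma$. By induction on $\gamma$, every element of a thread belongs to every $R_\gamma$.

\begin{lemma}\label{lem:complexity}
In any computable copy of $\mc{G}(T)$, the sets $R_\gamma$, for $\gamma<\alpha$, are uniformly computable in $\emptyset^{(\alpha)}$.
\end{lemma}
\begin{proof}
If $\gamma=\lambda+n$ with $\lambda$ zero or a limit and $n$ finite, then $2\gamma=\lambda+2n$. We can find this ordinal effectively from $\gamma$, and $2\gamma+2<\alpha$ because $\alpha$ is a limit. We compute $R_\gamma$ from $\emptyset^{(2\gamma+2)}$ by effective transfinite recursion. For $\delta<\gamma$ we have $2\delta+2\leq 2\gamma$, so the sets $R_\delta$ are uniformly computable in $\emptyset^{(2\gamma)}$. The definition of $R_\gamma$ is then $\Pi^0_2$ relative to $\emptyset^{(2\gamma)}$, with an index that we can find. This gives an index for computing $R_\gamma$ from $\emptyset^{(2\gamma+2)}$.
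\end{proof}

\section{A Tree of Running Times}\label{sec:tree}

Fix a degree $\mathbf{d}$ c.e.\ in and above $\mathbf{0}^{(\alpha)}$. We represent $\mathbf{d}$ by a function $f$ that records the running times of computations. Our conventions are that oracles are functions, that a halting computation takes at least one step, and that the first $s$ steps of a computation query only arguments less than $s$.

Identify $\omega$ effectively with the set of pairs $\langle\beta,e\rangle$, where $\beta\leq\alpha$ and $e\in\omega$. The \emph{level} of $j=\langle\beta,e\rangle$ is $\ell(j)=\beta$. For a function or string $g$, let $g_{<\beta}$ be the result of replacing by $0$ the values of $g$ at all arguments of level at least $\beta$. The \emph{running time} of a computation is its number of steps if it halts, and $0$ if it does not.

By recursion on $\beta<\alpha$, let
\[ f(\langle\beta,e\rangle)=\text{the running time of }\Phi_e^{f_{<\beta}}(e). \]
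Then $f_{<0}$ is computable, $f_{<\beta+1}$ is uniformly Turing equivalent to the jump of $f_{<\beta}$, and at a limit $\beta$, $f_{<\beta}$ is the effective join of the earlier functions. So by effective transfinite recursion, $f_{<\alpha}\equiv_T\emptyset^{(\alpha)}$. We may therefore fix $i$ such that $D=\{e:\Phi_i^{f_{<\alpha}}(e){\downarrow}\}$ has degree $\mathbf{d}$. Complete the definition of $f$ by letting
\[ f(\langle\alpha,e\rangle)=\text{the running time of }\Phi_i^{f_{<\alpha}}(e). \]
Then $f\equiv_T f_{<\alpha}\oplus D$, so $f$ has degree $\mathbf{d}$.

A string $\sigma$ is a guess at an initial segment of $f$. To test it, take the computation that defines $f(j)$ and run it for $|\sigma|$ steps with oracle $\sigma_{<\ell(j)}$ in place of $f_{<\ell(j)}$. Let $t(j,\sigma)$ be the number of steps used if it halts within this time, and $0$ otherwise. The function $t$ is computable.

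\begin{definition}
Let $T$ be the set of strings $\sigma$ such that, for all $j<|\sigma|$,
\begin{enumerate}
\item[(a)] $\sigma(j)\geq t(j,\sigma)$, and
\item[(b)] if $\ell(j)<\alpha$ and $\sigma(j)\leq|\sigma|$, then $\sigma(j)=t(j,\sigma)$.
\end{enumerate}
\end{definition}

\noindent If $\rho$ is an initial segment of $\sigma$, then $t(j,\rho)$ equals $t(j,\sigma)$ when $t(j,\sigma)\leq|\rho|$, and is $0$ otherwise. So (a) and (b) pass from $\sigma$ to $\rho$, and $T$ is a computable tree.

The tree asks for exact running times below level $\alpha$, but only for upper bounds at level $\alpha$. Accordingly, for $\beta\leq\alpha$, say that $\sigma$ is \emph{correct below $\beta$} if $\sigma(j)=f(j)$ for all $j<|\sigma|$ with $\ell(j)<\beta$. Say that $\sigma$ is \emph{good} if it is correct below $\alpha$ and $\sigma(j)\geq f(j)$ for all $j<|\sigma|$. A string which is correct below $\ell(j)$ answers the queries in the first $|\sigma|$ steps of the computation for $j$ just as $f$ does. Hence
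\begin{equation}\label{eq:time}
\text{if $\sigma$ is correct below $\ell(j)$, then}\quad
t(j,\sigma)=\begin{cases} f(j) & \text{if } f(j)\leq|\sigma|,\\ 0 & \text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:tree}\leavevmode
\begin{enumerate}
\item Every good string is in $T$.
\item Suppose that $\tau\in T$ is correct below $\ell(j)$, where $j<|\tau|$ and $f(j)\leq|\tau|$. Then $\tau(j)\geq f(j)$. If also $\ell(j)<\alpha$ and $\tau(j)\leq|\tau|$, then $\tau(j)=f(j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $\sigma$ be good and $j<|\sigma|$. By \eqref{eq:time}, $\sigma(j)\geq f(j)\geq t(j,\sigma)$. If $\ell(j)<\alpha$ and $\sigma(j)\leq|\sigma|$, then $f(j)=\sigma(j)\leq|\sigma|$, so $t(j,\sigma)=\sigma(j)$.

For (2), we have $t(j,\tau)=f(j)$ by \eqref{eq:time}, and the two conclusions are (a) and (b).
\end{proof}

\section{Categoricity Above a Limit Ordinal}

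We now form the group tree $\mc{G}(T)$ of the tree from Section \ref{sec:tree}. The main point is that, at any given height, a single set $R_\gamma$ excludes all of the dead ends, and $\mathbf{d}$ can find $\gamma$.

Given $n$, let $m_n=\max\{n,f(0),\ldots,f(n-1)\}$. Let $\beta_n$ be the least ordinal which is greater than $\ell(k)$ for every $k<m_n$ with $\ell(k)<\alpha$. Since $\alpha$ is a limit, $\beta_n+1<\alpha$. The sequence $(\beta_n)$ is computable from $f$.

\begin{lemma}\label{lem:main}
For $x\in G_n$, the following are equivalent:
\begin{enumerate}
\item $x$ lies on a thread;
\item $x\in R_{\beta_n+1}$;
\item every string in $x$ is good.
\end{enumerate}
\end{lemma}
\begin{proof}
We have already seen that (1) implies (2). For the next implication we need a claim.

\begin{claim}\label{claim:correct}
For $\gamma<\alpha$, every string in an element of $R_\gamma$ is correct below $\gamma$.
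\end{claim}
\begin{proof}
We use induction on $\gamma$. Let $\sigma\in y\in R_\gamma$, and let $j<|\sigma|$ have level $\delta<\gamma$. Choose $z\in R_\delta$ above $y$ of height at least $\max\{f(j),\sigma(j)\}$. By \eqref{eq:extend}, some $\tau\in z$ extends $\sigma$. By the induction hypothesis, $\tau$ is correct below $\delta$. So Lemma \ref{lem:tree}(2) gives $\sigma(j)=\tau(j)=f(j)$.
\end{proof}

Assume (2), and let $\sigma\in x$. Choose $z\in R_{\beta_n}$ above $x$ of height at least $m_n$. By \eqref{eq:extend} and Claim \ref{claim:correct}, $z$ contains an extension of $\sigma$ which is correct below $\beta_n$. Let $\tau\in T$ be its initial segment of length $m_n$. Then $\tau$ extends $\sigma$, and by the choice of $\beta_n$ it is correct below $\alpha$. For each $j<n$ we have $f(j)\leq|\tau|$, so Lemma \ref{lem:tree}(2) gives $\sigma(j)=\tau(j)\geq f(j)$. Thus $\sigma$ is good, which proves (3).

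Assume (3). For $\sigma\in x$, let $g_\sigma$ be the function which extends $\sigma$ and agrees with $f$ from $n$ on. Its initial segments are good, so they are in $T$ by Lemma \ref{lem:tree}(1). The sums $\sum_{\sigma\in x}g_\sigma\res k\in G_k$, for $k\in\omega$, form a thread through $x$. This proves (1).
\end{proof}

The main theorem follows on naming one of the two elements of height $0$.

\begin{mainagain}
If $\alpha$ is a computable limit ordinal and $\mathbf{d}$ is c.e.\ in and above $\mathbf{0}^{(\alpha)}$, then some computable structure has strong degree of categoricity $\mathbf{d}$.
\end{mainagain}
\begin{proof}
Expand $\mc{G}(T)$ by a constant $c$ in two ways. In $\mc{M}$ it names $0_0$, and in $\mc{N}$ it names the other element $\{\langle\rangle\}$ of $G_0$, where $\langle\rangle$ is the empty string. The initial segments of $f$ are good, so the singletons $\{f\res n\}$ form a thread beginning with $c^{\mc{N}}$. By Lemma \ref{lem:thread}, $\mc{M}\cong\mc{N}$.

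\begin{claim}
Every isomorphism $h\colon\mc{M}\to\mc{N}$ computes $\mathbf{d}$.
\end{claim}
\begin{proof}
The elements $x_n=h(0_n)$ form a thread with $x_0=\{\langle\rangle\}$. Each $x_n$ is nonempty by \eqref{eq:extend}, and consists of good strings by Lemma \ref{lem:main}. To compute $f(j)$, pick any $\sigma\in x_{j+1}$, and then any $\tau\in x_{\sigma(j)}$. Since $|\tau|=\sigma(j)\geq f(j)$, \eqref{eq:time} gives $f(j)=t(j,\tau)$.
\end{proof}

\begin{claim}
If $\mc{B}$ is a computable copy of $\mc{M}$, then $\mathbf{d}$ computes an isomorphism $\mc{M}\to\mc{B}$.
\end{claim}
\begin{proof}
Conditions (1) and (2) of Lemma \ref{lem:main} are invariant under isomorphism, so they are equivalent in $\mc{B}$. Now $\mathbf{d}$ computes both $(\beta_n)$ and $\emptyset^{(\alpha)}$. So by Lemma \ref{lem:complexity}, it can decide which elements of $\mc{B}$ lie on threads. The element $b_0=c^{\mc{B}}$ does, because $0_0$ lies on the thread $(0_n)$. Given $b_n$ on a thread, search for an element $b_{n+1}$ of height $n+1$ which is above $b_n$ and lies on a thread. This produces a $\mathbf{d}$-computable thread beginning with $c^{\mc{B}}$, and Lemma \ref{lem:thread} gives the isomorphism.
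\end{proof}

By the two claims, $\mc{M}$ has strong degree of categoricity $\mathbf{d}$.
\end{proof}

When $\alpha=\omega$, the ordinals $\beta_n$ are finite. In a slightly larger language, Lemma \ref{lem:main} then gives first-order definitions of the orbits.

\begin{primeagain}
If $\mathbf{d}$ is c.e.\ in and above $\mathbf{0}^{(\omega)}$, then some computable prime model has strong degree of categoricity $\mathbf{d}$.
\end{primeagain}
\begin{proof}
Take $\alpha=\omega$. Expand $\mc{M}$ and $\mc{N}$ to $\mc{M}^*$ and $\mc{N}^*$ by adding $\preceq$ and the relation $L(w,z)$ which says that the height of $w$ is at most that of $z$. Both relations are computable, and both are preserved by every isomorphism in the old language. So $\mc{M}^*$ has strong degree of categoricity $\mathbf{d}$, witnessed by $\mc{N}^*$.

For finite $k$, the set $R_k$ is defined in $\mc{M}^*$ by the first-order formula
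\[ \varphi_k(y)\ :=\ \bigwedge_{r<k}\forall w\,\exists z\,\bigl(y\preceq z\wedge L(w,z)\wedge\varphi_r(z)\bigr). \]
By Lemma \ref{lem:thread}, the orbit of $0_n$ consists of the elements of height $n$ which lie on a thread beginning with $c$. By Lemma \ref{lem:main}, this orbit is defined by
\[ \theta_n(y)\ :=\ G_n(y)\wedge c\preceq y\wedge\varphi_{\beta_n+1}(y). \]
Every element of height at most $n$ is obtained from $0_n$ by applying $p$ and the functions $s_\sigma$ finitely many times. So any tuple is $\bar{u}(0_n)$ for some $n$ and some tuple of terms $\bar{u}$, and its orbit is defined by $\exists y\,(\theta_n(y)\wedge\bar{x}=\bar{u}(y))$. Thus $\mc{M}^*$ is countable and atomic, and hence prime.
\end{proof}

\end{document}
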